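\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vn}{\varnothing}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\pair}[2]{\langle #1\,,\,#2\rangle}

\title{On the change of parameter in Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a tableau formula, valid for all shapes and contents, for the expansion of a Hall-Littlewood function with parameter $t$ into Hall-Littlewood functions with parameter $q$. It specializes term by term to the charge formula and to Macdonald's monomial formula, answering a question of Bhattacharya, Dai, Hou and Tong. We also show that in general no formula with these properties has weights which are products of binomials.
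\end{abstract}

\maketitle

\section*{Introduction}
In \cite{BDHT} Bhattacharya, Dai, Hou and Tong studied the coefficients in the expansion
\[
P_\la(x;t)=\sum_\mu b_{\la,\mu}(q,t)\,P_\mu(x;q)
\]
of one family of Hall-Littlewood functions into another. Two specializations are classical sums over the semistandard tableaux of shape $\la$ and content $\mu$. At $t=0$ one has the Kostka-Foulkes polynomial, and a tableau $T$ contributes $q^{\ch(T)}$, where $\ch$ is the charge of Lascoux and Sch\"utzenberger \cite{LS:Foulkes}. At $q=1$ one has a monomial coefficient of $P_\la(x;t)$, and $T$ contributes Macdonald's weight $\psi_T(t)$ \cite{Mac}. It is asked in \cite[\S1.2]{BDHT} whether there is a tableau formula for $b_{\la,\mu}(q,t)$ which reduces to both of these term by term. Such formulas are given there when $\la$ is a hook and when $\mu$ is $(a,b,1)$, $(a,1^2)$ or $(a,1^3)$. The content $\mu=(1^n)$ is treated in \cite{SC}.

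Here we answer the question for every shape, straight or skew, and every content (Theorem~\ref{T:main}). The weight of $T$ is a sum of explicit products, one for each way of raising $T$ by a sequence of crystal moves subject to a simple rule. The formula rests on an expansion of the single monomial $q^{\ch(T)}$ over these sequences (Theorem~\ref{T:charge}). The rule does not involve $t$, and it converts any tableau formula for a symmetric function into a tableau formula for its Hall-Littlewood coefficients (Proposition~\ref{P:transform}). In particular it applies to Macdonald polynomials (Corollary~\ref{C:Mac}).

For hooks the weights of \cite{BDHT} are single products, and one might hope for the same in general. We prove that this is impossible, already for $\la=(5,2)$ and $\mu=(3,2,2)$ (Theorem~\ref{T:no product}).

Our moves are inverse to Lascoux's embeddings of cyclage graphs \cite{L}. The operators from which they are built were used by Lecouvey and Lenart \cite{LL} to decompose crystals into atoms. The idea of building up charge in stages, with a correction at each stage supplied by a conjugated crystal operator, is due to Patimo \cite{P}, who takes the stages from wall crossing in the affine Grassmannian. Our stages are defined directly on words, and the proof reduces to a computation with three letters.

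\section{Statement of Main Results}

\subsection{Hall-Littlewood functions}
Tableaux are semistandard, have entries in $[n]=\{1,\dotsc,n\}$, and are identified with their reading words. We display a tableau by listing its rows from the top, so that $112/23$ has reading word $23112$. Conventions on words, crystal operators and charge are collected in Appendix~\ref{S:words}. For a skew shape $\theta$ and $\ga\in\Z_{\ge0}^n$ let $\Tab(\theta,\ga)$ be the set of tableaux of shape $\theta$ and content $\ga$. Throughout, $\mu$ is a partition with at most $n$ parts, regarded as an element of $\Z_{\ge0}^n$.

For a horizontal strip $\nu/\kappa$ let
\begin{equation}\label{E:psi}
\psi_{\nu/\kappa}(t)=\prod_j \bigl(1-t^{\kappa'_j-\kappa'_{j+1}}\bigr),
\end{equation}
the product being over those $j\ge1$ such that the strip has a box in column $j+1$ and none in column $j$. Let $\psi_T(t)$ be the product of these weights over the strips formed by the letters $1,2,\dotsc,n$ of $T$. Then $\psi_T(0)=1$, and by \cite[III (5.11$'$)]{Mac}
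\begin{equation}\label{E:monomial}
P_\theta(x_1,\dotsc,x_n;t)=\sum_{\ga}\sum_{T\in\Tab(\theta,\ga)}\psi_T(t)\,x^\ga .
\end{equation}
The theorem of Lascoux and Sch\"utzenberger \cite{LS:Foulkes} \cite[III (6.5)]{Mac} states that the coefficient of $P_\mu(x;q)$ in the Schur function $s_\la$ is
\begin{equation}\label{E:LS}
K_{\la,\mu}(q)=\sum_{T\in\Tab(\la,\mu)}q^{\ch(T)}.
\end{equation}
Define $b_{\theta,\mu}(q,t)$ to be the coefficient of $P_\mu(x;q)$ in $P_\theta(x;t)$.

\begin{ex}\label{X:three}
Let $n=3$, $\la=(5,2)$ and $\mu=(3,2,2)$. The tableaux in $\Tab(\la,\mu)$ are
\[
T_1=11122/33,\qquad T_2=11123/23,\qquad T_3=11133/22 .
\]
Their charges are $4,3,2$ and their weights $\psi_T(t)$ are $1-t$, $(1-t)^3$, $1-t$.
\end{ex}

\subsection{Moves on contents}
Say that $\ga\in\Z_{\ge0}^n$ is \textit{$k$-dominant} if $\ga_k\ge\ga_{k+1}\ge\dotsm\ge\ga_n$, and \textit{dominant} if it is $1$-dominant. The same terms apply to words of content $\ga$.

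A \textit{move} is a triple of integers $(k,r,c)$ with $1\le k<n$ and $r>c\ge0$. It is \textit{allowed} at $\ga$ if $\ga$ is $k$-dominant and $r$ occurs among $\ga_{k+1},\dotsc,\ga_n$. If $r$ occurs there exactly $m$ times, the move has \textit{weight} $q^m-1$. It changes $\ga$ as follows: add $r-c$ to $\ga_k$, replace one entry $r$ of $(\ga_{k+1},\dotsc,\ga_n)$ by $c$, and sort the last $n-k$ entries into weakly decreasing order. The result is again $k$-dominant.

A \textit{$\mu$-sequence} is a sequence $\ba=(k_1,r_1,c_1)\dotsm(k_\ell,r_\ell,c_\ell)$ of $\ell\ge0$ moves, performed from left to right starting at $\mu$, such that each move is allowed when it is performed and
\begin{equation}\label{E:rule}
k_1\le k_2\le\dotsm\le k_\ell,\qquad\quad c_{i+1}\le r_i\ \text{ whenever }k_{i+1}=k_i .
\end{equation}
Let $\wt(\ba)$ be the product of the weights of its moves and let $\ga(\ba)$ be the final content. Every move lowers $\sum_i i\ga_i$, so the set $\Seq(\mu)$ of $\mu$-sequences is finite.

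\subsection{Moves on words}\label{SS:moves}
Let $w$ be a $k$-dominant word of content $\ga$ and suppose that $\ga_j=r$ for some $j>k$. Use the crystal reflections to bring the letter $j$ next to the letter $k$:
\[
w[k,r]=s_{k+1}s_{k+2}\dotsm s_{j-1}\,w .
\]
By Lemma~\ref{L:orbit} this does not depend on the choice of $j$. The move $(k,r,c)$ \textit{applies} to $w$ if $\ve_k(w[k,r])\ge r-c$. Its result is then the unique $k$-dominant word obtained from
\[
e_k^{\,r-c}\,w[k,r]
\]
by the reflections $s_{k+1},\dotsc,s_{n-1}$. The content changes as in the previous subsection.

For a word $w$ of content $\mu$, let $\Seq(w)$ be the set of $\ba\in\Seq(\mu)$ whose moves apply successively to $w$, and let $R_\ba w$ be the resulting word.

\begin{lem}\label{L:bijection}
For each skew shape $\theta$ and each $\ba\in\Seq(\mu)$, the map $R_\ba$ is a bijection
\[
\{T\in\Tab(\theta,\mu)\mid \ba\in\Seq(T)\}\longrightarrow\Tab(\theta,\ga(\ba)).
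\]
\end{lem}
\begin{proof}
It is enough to treat one move $(k,r,c)$, allowed at $\ga$ and taking it to $\ga'$. The crystal operators preserve the tableaux of shape $\theta$. By Lemma~\ref{L:orbit}, both $T\mapsto T[k,r]$ and the final sorting are bijections between sets of tableaux of fixed content. It remains to see that $f_k^{\,r-c}$ is defined on every word having $\ga_k+r-c$ letters $k$ and $c$ letters $k+1$. Such a word has $\vp_k\ge\ga_k+r-2c$, and this is at least $r-c$ because $\ga_k\ge r>c$.
\end{proof}

\subsection{An expansion of charge}

\begin{thm}\label{T:charge}
For every dominant word $w$,
\begin{equation}\label{E:charge}
q^{\ch(w)}=\sum_{\ba\in\Seq(w)}\wt(\ba).
\end{equation}
\end{thm}

The proof is given in Section~\ref{S:proof}.

\subsection{Tableau formula}
For a tableau $T$ of content $\mu$ define
\begin{equation}\label{E:Psi}
\Psi_T(q,t)=\sum_{\ba\in\Seq(T)}\wt(\ba)\,\psi_{R_\ba T}(t)\ \in\Z[q,t].
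\end{equation}

\begin{thm}\label{T:main}
For every skew shape $\theta$ and every partition $\mu$,
\begin{equation}\label{E:main}
b_{\theta,\mu}(q,t)=\sum_{T\in\Tab(\theta,\mu)}\Psi_T(q,t),
\end{equation}
and for each $T\in\Tab(\theta,\mu)$,
\begin{equation}\label{E:special}
\Psi_T(q,0)=q^{\ch(T)},\qquad \Psi_T(1,t)=\psi_T(t).
\end{equation}
\end{thm}

We deduce this from Theorem~\ref{T:charge} in Section~\ref{S:weights}.

\begin{ex}\label{X:table}
We continue Example~\ref{X:three}. The table lists the sets $\Seq(T_i)$.
\[
\begin{array}{c|l|c|l|l}
T&\ba&R_\ba T&\wt(\ba)&\psi_{R_\ba T}(t)\\\hline
T_1&\vn&11122/33&1&1-t\\
&(1,2,1)&11112/23&q^2-1&(1-t)^2\\
&(1,2,0)&11111/22&q^2-1&1\\
&(1,2,1)(1,2,1)&11111/23&(q^2-1)(q-1)&1-t\\
&(1,2,1)(1,1,0)&11111/22&(q^2-1)(q-1)&1\\
&(1,2,1)(1,2,1)(2,1,0)&11111/22&(q^2-1)(q-1)^2&1\\\hline
T_2&\vn&11123/23&1&(1-t)^3\\
&(2,2,1)&11122/23&q-1&(1-t)^2\\
&(1,2,1)&11113/22&q^2-1&1-t\\
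&(1,2,1)(2,1,0)&11112/22&(q^2-1)(q-1)&1-t\\\hline
T_3&\vn&11133/22&1&1-t\\
&(2,2,1)&11123/22&q-1&(1-t)^2\\
&(2,2,0)&11122/22&q-1&1-t\\
&(2,2,1)(2,1,0)&11122/22&(q-1)^2&1-t
\end{array}
\]
In the three blocks the weights $\wt(\ba)$ add up to $q^4$, $q^3$ and $q^2$. We find
\begin{align*}
\Psi_{T_1}&=q^4-(q^3+q^2-q)t+(q^2-1)t^2,\\
\Psi_{T_2}&=(1-t)(q^3-qt-t+t^2),\\
\Psi_{T_3}&=(1-t)(q^2-qt+t),
\end{align*}
and therefore
\begin{equation}\label{E:example}
b_{(5,2),(3,2,2)}(q,t)=(q^4+q^3+q^2)-(2q^3+2q^2+q)t+(q^2+2q)t^2-t^3.
\end{equation}
\end{ex}

\begin{rem}
\begin{enumerate}
\item The mere existence of polynomials satisfying \eqref{E:main} and \eqref{E:special} is not the issue. One could take $q^{\ch(T)}\psi_T(t)$ and add the discrepancy, which is divisible by $t(q-1)$, to the weight of one tableau; but this requires knowing $b_{\theta,\mu}$ in advance. The weight \eqref{E:Psi} is computed from $T$ alone, and its definition mentions neither $b_{\theta,\mu}$ nor charge.
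\item Every summand of \eqref{E:Psi} is nonnegative for $0\le t\le1\le q$.
\item For hooks our weights need not agree with those of \cite{BDHT}. The tableaux $12/3$ and $13/2$ have weights $q^2-t$ and $q-t^2$ here, and $q(q-t)$ and $(1+t)(q-t)$ there. We do not address the conjecture of \cite{BDHT} that $b_{\la,\mu}(t+1,t)\in\Z_{\ge0}[t]$.
\end{enumerate}
\end{rem}

Say that an element of $\Q[q^{\pm1},t]$ has \textit{product form} if it is a constant times a quotient of products of monomials $q^it^j$ and binomials $q^it^j-q^kt^l$. This includes $\psi_T(t)$ and the hook weights of \cite{BDHT}, which are products of factors $q^i$, $q^i-t$ and $(1-t^m)/(1-t)$.

\begin{thm}\label{T:no product}
Let $\theta=(5,2)$ and $\mu=(3,2,2)$. There is no family $(\Psi_T)_{T\in\Tab(\theta,\mu)}$ of elements of $\Q[q^{\pm1},t]$ of product form which satisfies \eqref{E:main} and \eqref{E:special}.
\end{thm}

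The proof is given in Section~\ref{S:product}.

\section{Hall-Littlewood coefficients of tableau generating functions}\label{S:weights}

In this section we assume Theorem~\ref{T:charge} and draw its consequences.

\subsection{Modified Hall-Littlewood functions}
Let $Q'_\mu(x;q)=\sum_\la K_{\la,\mu}(q)s_\la$. These functions form the basis dual to the $P_\mu(x;q)$ under the Hall inner product. For $\ga\in\Z_{\ge0}^n$ let $h_\ga=h_{\ga_1}\dotsm h_{\ga_n}$ be the product of complete homogeneous symmetric functions.

\begin{prop}\label{P:h}
We have
\begin{equation}\label{E:h}
Q'_\mu(x;q)=\sum_{\ba\in\Seq(\mu)}\wt(\ba)\,h_{\ga(\ba)}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{E:LS}, Theorem~\ref{T:charge} and Lemma~\ref{L:bijection},
\[
K_{\la,\mu}(q)=\sum_{T\in\Tab(\la,\mu)}\ \sum_{\ba\in\Seq(T)}\wt(\ba)
=\sum_{\ba\in\Seq(\mu)}\wt(\ba)\,|\Tab(\la,\ga(\ba))|
\]
for every partition $\la$. Since $h_\ga=\sum_\la|\Tab(\la,\ga)|\,s_\la$, this is \eqref{E:h}.
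\end{proof}

\begin{rem}
The $h$-positivity of $Q'_\mu(x;q+1)$ is due to Alexandersson \cite{A}, and a formula in terms of acyclic orientations was given by Alexandersson and Sulzgruber \cite{AS}. What we need from \eqref{E:h} is that it can be distributed among the individual tableaux.
\end{rem}

\subsection{Arbitrary weights}

\begin{prop}\label{P:transform}
Let $f$ be a symmetric function with coefficients in a commutative $\Z[q]$-algebra. Suppose that
\[
f(x_1,\dotsc,x_n)=\sum_\ga\sum_{T\in\Tab(\theta,\ga)}\omega(T)\,x^\ga
\]
for a skew shape $\theta$ and a function $\omega$ on tableaux. Then the coefficient of $P_\mu(x;q)$ in $f$ is
\[
\sum_{T\in\Tab(\theta,\mu)}\ \sum_{\ba\in\Seq(T)}\wt(\ba)\,\omega(R_\ba T).
\]
\end{prop}
\begin{proof}
The required coefficient is $\pair{f}{Q'_\mu(x;q)}$, and $\pair{f}{h_\ga}$ is the coefficient of $x^\ga$ in $f$. By Proposition~\ref{P:h} we obtain
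\[
\sum_{\ba\in\Seq(\mu)}\wt(\ba)\sum_{U\in\Tab(\theta,\ga(\ba))}\omega(U).
\]
Substitute $U=R_\ba T$ using Lemma~\ref{L:bijection} and exchange the two sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:transform} applied to \eqref{E:monomial} gives \eqref{E:main}. At $t=0$ every $\psi_U(t)$ equals $1$, so $\Psi_T(q,0)=q^{\ch(T)}$ by Theorem~\ref{T:charge}. At $q=1$ every move has weight zero, so only the empty sequence contributes to \eqref{E:Psi}.
\end{proof}

The Macdonald polynomial $P_\theta(x;u,t)$ is also a sum over tableaux, with weights $\psi_T(u,t)$ which equal $1$ at $u=t$ and $\psi_T(t)$ at $u=0$ \cite[VI (7.13$'$)]{Mac}. The same argument gives the following.

\begin{cor}\label{C:Mac}
The coefficient of $P_\mu(x;q)$ in $P_\theta(x;u,t)$ is the sum over $T\in\Tab(\theta,\mu)$ of the weights
\[
\sum_{\ba\in\Seq(T)}\wt(\ba)\,\psi_{R_\ba T}(u,t).
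\]
The weight of $T$ specializes to $q^{\ch(T)}$ at $u=t$, to $\psi_T(u,t)$ at $q=1$, and to $\Psi_T(q,t)$ at $u=0$.
\end{cor}

\subsection{Standard tableaux}
For the content $(1^n)$, where a term-by-term formula was already known \cite{SC}, the sum \eqref{E:Psi} collapses.

\begin{ex}
Let $T$ be a standard tableau of straight shape with $n$ boxes and with $i$ in column $j_i$. When $j_{i+1}\ge2$, let $1-t^{m_i}$ be the factor of $\psi_T(t)$ contributed by the letter $i+1$.

Every move has the form $(k,1,0)$. It merges an original letter $i+1$ into the block of equal letters containing the original letter $i$, and renumbers the later letters. It applies exactly when $j_{i+1}>j_i$, and its weight is $q^{n-i}-1$. Thus $\Seq(T)$ is in bijection with the subsets of $\{i\mid j_{i+1}>j_i\}$. By \eqref{E:psi}, the merge deletes the factor $1-t^{m_i}$ if $j_{i+1}=j_i+1$, and changes no factor otherwise. Hence $\Psi_T=\chi_1\dotsm\chi_{n-1}$, where
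\[
\chi_i=\begin{cases}
q^{n-i}-t^{m_i}&\text{if $j_{i+1}=j_i+1$,}\\
q^{n-i}(1-t^{m_i})&\text{if $j_{i+1}>j_i+1$,}\\
1-t^{m_i}&\text{if $2\le j_{i+1}\le j_i$,}\\
1&\text{if $j_{i+1}=1$.}
\end{cases}
\]
\end{ex}

\section{Proof of Theorem~\ref{T:charge}}\label{S:proof}

We first consider moves with $k=1$. In this section $w$ is a dominant word of content $\ga$. Let $m_r$ be the number of $j\ge2$ with $\ga_j=r$. If $m_r>0$ we call $r$ a \textit{lower part} of $\ga$ and set
\[
d_r(w)=\ve_1(w[1,r]),\qquad\text{so that}\qquad 0\le d_r(w)\le r .
\]
By Lemma~\ref{L:orbit}, $d_r(w)=\ve_1(v)$ for every word $v$ in the $S_{[2,n]}$-orbit of $w$ having $r$ letters $2$. The move $(1,r,c)$ applies to $w$ if and only if $d_r(w)\ge r-c$. We denote its result by $R_{r,c}w$.

\subsection{Comparing two lower parts}

\begin{lem}\label{L:compare}
Let $r<\rho$ be lower parts of $\ga$.
\begin{enumerate}
\item[(a)] $r-d_r(w)\le\rho-d_\rho(w)$.
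\item[(b)] If $(1,r,c)$ applies to $w$, then with $a=r-c$,
\[
\min\bigl(d_\rho(R_{r,c}w),\,\rho-r\bigr)=\min\bigl(d_\rho(w)-a,\,\rho-r\bigr).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $v$ in the $S_{[2,n]}$-orbit of $w$ with content $(\ga_1,\rho,r,\dotsc)$. Let $\alpha$ and $\beta$ be the numbers attached to $v|_{[3]}$ in Lemma~\ref{L:three}. They are unchanged by $e_1$ and $s_2$. Applying Lemma~\ref{L:three}(b) to $v$ and to $s_2v$ we get
\[
d_\rho(w)=\min(\alpha-\ga_1,\ \rho-\beta),\qquad d_r(w)=\min(\alpha-\ga_1,\ r-\beta).
\]
This implies (a).

For (b), the word $s_2e_1^as_2v$ lies in the $S_{[2,n]}$-orbit of $R_{r,c}w$ and has content $(\ga_1+a,\rho,c,\dotsc)$. Hence
\[
d_\rho(R_{r,c}w)=\min(\alpha-\ga_1-a,\ \rho-\beta).
\]
Since the move applies, $r-\beta\ge a$, and so $\rho-\beta\ge\rho-\beta-a\ge\rho-r$. Both sides of (b) therefore equal $\min(\alpha-\ga_1-a,\ \rho-r)$.
\end{proof}

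\subsection{Truncated charges}
Write $y_+=\max(y,0)$. For $p\in\Z_{\ge0}$ define
\begin{equation}\label{E:sigma}
\sigma_p(w)=\ch(w)-\sum_{\rho}m_\rho\min\bigl(d_\rho(w),\,(\rho-p)_+\bigr),
\end{equation}
the sum being over the lower parts $\rho$ of $\ga$. Let $\hat w$ be the dominant word obtained from $w$ by erasing the letters $1$ and lowering all other letters by $1$. Proposition~\ref{P:energy} gives
\[
\ch(w)=\ch(\hat w)+\sum_\rho m_\rho\,d_\rho(w).
\]
Therefore
\begin{equation}\label{E:ends}
\sigma_0(w)=\ch(\hat w),\qquad\quad\sigma_p(w)=\ch(w)\ \text{ for }p\ge\ga_1 .
\end{equation}

\subsection{Recurrence}

\begin{prop}\label{P:step}
Let $c\ge0$ and let $I$ be the set of lower parts $r>c$ such that $(1,r,c)$ applies to $w$. Then
\begin{equation}\label{E:step}
q^{\sigma_{c+1}(w)}=q^{\sigma_c(w)}+\sum_{r\in I}(q^{m_r}-1)\,q^{\sigma_{r+1}(R_{r,c}w)} .
\end{equation}
\end{prop}
\begin{proof}
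A lower part $\rho$ contributes differently to $\sigma_c(w)$ and to $\sigma_{c+1}(w)$ exactly when $\rho>c$ and $d_\rho(w)\ge\rho-c$, that is, when $\rho\in I$. Thus
\begin{equation}\label{E:jump}
\sigma_{c+1}(w)=\sigma_c(w)+\sum_{\rho\in I}m_\rho .
\end{equation}
We claim that for $r\in I$,
\begin{equation}\label{E:claim}
\sigma_{r+1}(R_{r,c}w)=\sigma_c(w)+\sum_{\rho\in I,\ \rho>r}m_\rho .
\end{equation}
Granting this, the sum in \eqref{E:step} telescopes, and \eqref{E:step} follows from \eqref{E:jump}.

Fix $r\in I$. Put $a=r-c$ and $w'=R_{r,c}w$, and let $\ga'$ be the content of $w'$. By Theorem~\ref{T:Lascoux} the words $w$ and $w'$ have the same cocharge, so $\ch(w)-\ch(w')=N(\ga)-N(\ga')$, where $N(\ga)=\sum_{i<j}\min(\ga_i,\ga_j)$. The first entry is the largest in both $\ga$ and $\ga'$. Hence the only terms of $N$ that change are those involving the entry which drops from $r$ to $c$. Such a term drops by $a$ if the other entry is at least $r$, and by $(\rho-c)_+$ if the other entry is $\rho<r$. The other entries which are at least $r$ are $\ga_1$, the remaining $m_r-1$ lower parts $r$, and the lower parts greater than $r$. So
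\begin{equation}\label{E:drop}
\ch(w)-\ch(w')=\sum_{c<\rho\le r}m_\rho(\rho-c)+a\sum_{\rho>r}m_\rho .
\end{equation}
By Lemma~\ref{L:compare}(a), every lower part $\rho$ with $c<\rho\le r$ belongs to $I$. Therefore
\begin{equation}\label{E:before}
\sigma_c(w)=\ch(w)-\sum_{c<\rho\le r}m_\rho(\rho-c)-\sum_{\rho>r}m_\rho\min\bigl(d_\rho(w),\rho-c\bigr).
\end{equation}
The lower parts greater than $r$ are the same in $\ga$ and $\ga'$, so
\begin{equation}\label{E:after}
\sigma_{r+1}(w')=\ch(w')-\sum_{\rho>r}m_\rho\min\bigl(d_\rho(w'),\rho-r-1\bigr).
\end{equation}
For a lower part $\rho>r$ put
\[
X_\rho=\min\bigl(d_\rho(w),\rho-c\bigr)-a=\min\bigl(d_\rho(w)-a,\rho-r\bigr).
\]
Lemma~\ref{L:compare}(b) shows that $\min(d_\rho(w'),\rho-r-1)=\min(X_\rho,\rho-r-1)$. Combining this with \eqref{E:drop}, \eqref{E:before} and \eqref{E:after}, we obtain
\[
\sigma_{r+1}(w')-\sigma_c(w)=\sum_{\rho>r}m_\rho\bigl(X_\rho-\min(X_\rho,\rho-r-1)\bigr).
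\]
The expression in parentheses is $1$ if $X_\rho=\rho-r$ and is $0$ otherwise. Finally $X_\rho=\rho-r$ if and only if $d_\rho(w)\ge\rho-c$, that is, $\rho\in I$. This proves \eqref{E:claim}.
\end{proof}

\subsection{Iteration}
Add up \eqref{E:step} for $0\le c<p$ and use \eqref{E:ends}. This gives
\begin{equation}\label{E:summed}
q^{\sigma_p(w)}=q^{\ch(\hat w)}+\sum_{(1,r,c)}(q^{m_r}-1)\,q^{\sigma_{r+1}(R_{r,c}w)},
\end{equation}
where the sum is over the moves $(1,r,c)$ with $c<p$ which apply to $w$.

Apply \eqref{E:summed} again to each term of the sum, with $p=r+1$. The next move $(1,r',c')$ is then subject to $c'\le r$, which is the rule \eqref{E:rule}. The process ends because every move increases the number of letters $1$. Starting from $p=\ga_1$, where the first move is unrestricted, we arrive at
\begin{equation}\label{E:first letter}
q^{\ch(w)}=\sum_{\ba}\wt(\ba)\,q^{\ch(\widehat{R_\ba w})},
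\end{equation}
the sum being over those $\ba\in\Seq(w)$ all of whose moves have $k=1$.

We finish by induction on $n$. For $n=1$ both sides of \eqref{E:charge} are $1$. In general, an element of $\Seq(w)$ is a sequence $\ba$ as in \eqref{E:first letter} followed by moves with $k\ge2$, and \eqref{E:rule} imposes no condition linking the two parts. The moves with $k\ge2$ see only the letters $2,\dotsc,n$. After lowering $k$ by $1$ they form an arbitrary element of $\Seq(\widehat{R_\ba w})$, with the same weight. By induction their weights add up to $q^{\ch(\widehat{R_\ba w})}$. Now \eqref{E:charge} follows from \eqref{E:first letter}. \qed

\section{On weights of product form}\label{S:product}

\subsection{Factorization}

\begin{lem}\label{L:factor}
Let $F\in\Q[q^{\pm1},t]$ have product form, and suppose that $F(q,0)=q^e$ and $F(1,t)=(1-t)^\ell$. Then
\[
F=q^e\prod_{i=1}^\ell(1-q^{-a_i}t)\qquad\text{for some $a_1,\dotsc,a_\ell\in\Q$.}
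\]
\end{lem}
\begin{proof}
Up to sign and a monomial, a binomial is either a polynomial in $q$ or has the form
\[
1-q^it^j=\prod_{\zeta^j=1}(1-\zeta q^{i/j}t)\qquad\text{with $j>0$.}
\]
By unique factorization in $\C(q^{1/M})[t]$ for a suitable $M$, we may write
\[
F=g(q)\,t^{b}\prod_i(1-\zeta_iq^{-a_i}t),
\]
where $g$ is a rational function, $b\ge0$, the $\zeta_i$ are roots of unity and the $a_i$ are rational. Setting $t=0$ gives $b=0$ and $g(q)=q^e$. Setting $q^{1/M}=1$ gives $\prod_i(1-\zeta_it)=(1-t)^\ell$. So there are $\ell$ factors and every $\zeta_i$ is $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:no product}}
Suppose that such a family exists, and let $T_1,T_2,T_3$ be as in Example~\ref{X:three}. By Lemma~\ref{L:factor}, the weights of $T_1$ and $T_3$ have degree $1$ in $t$, and the weight of $T_2$ is
\[
q^3(1-q^{-a_1}t)(1-q^{-a_2}t)(1-q^{-a_3}t).
\]
The coefficients of $t^2$ and $t^3$ in \eqref{E:example} must therefore come from $T_2$ alone. The coefficient of $t^3$ gives
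\[
a_1+a_2+a_3=3 .
\]
Using this, the coefficient of $t^2$ gives
\[
q^{a_1}+q^{a_2}+q^{a_3}=q^2+2q .
\]
Hence $(a_1,a_2,a_3)$ is a permutation of $(2,1,1)$, whose sum is $4$. This is a contradiction. \qed

\begin{rem}
Equation \eqref{E:example} can be checked without Theorem~\ref{T:main}. In three variables the definition of $P_\la$ gives
\[
P_{(5,2)}(x;t)=s_{52}-t(s_{43}+s_{511})+(t^2-t)s_{421}+t^2s_{331}-t^3s_{322}.
\]
For these six shapes, in the order written, the polynomials $K_{\la,(3,2,2)}(q)$ are $q^4+q^3+q^2$, $q^3+q^2$, $q^3$, $q^2+q$, $q$ and $1$.
\end{rem}

\appendix

\section{Words and charge}\label{S:words}

\subsection{Crystal operators}
The reading word of a tableau lists its rows from bottom to top, each from left to right. For a word $w$ and an interval $J\subset[n]$, $w|_J$ is the subword of letters in $J$.

Regard each letter $i+1$ of $w$ as an opening bracket and each letter $i$ as a closing bracket. Let $\pi_i(w)$ be the number of matched pairs. The unmatched letters form a subword $i^{\vp}(i+1)^{\ve}$, and we write $\vp=\vp_i(w)$ and $\ve=\ve_i(w)$. If $w$ has content $\ga$ then
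\[
\vp_i(w)=\ga_i-\pi_i(w),\qquad\ve_i(w)=\ga_{i+1}-\pi_i(w).
\]
The operators $e_i$, $f_i$ and $s_i$ replace the unmatched subword by $i^{\vp+1}(i+1)^{\ve-1}$, $i^{\vp-1}(i+1)^{\ve+1}$ and $i^{\ve}(i+1)^{\vp}$ respectively. The first is defined when $\ve>0$ and the second when $\vp>0$. All three preserve $\pi_i$. For $|i-j|\ge2$ they also preserve $\pi_j,\ve_j,\vp_j$ and commute with $e_j,f_j,s_j$.

We use the following facts from \cite{LS:plactic} \cite{LLT}. Every word $w$ is Knuth equivalent to a unique tableau $P(w)$ of straight shape. Knuth equivalence is compatible with restriction to intervals. The numbers $\pi_i,\ve_i,\vp_i$ are constant on Knuth classes, and $e_i,f_i,s_i$ commute with $P$. These operators preserve the set of tableaux of any given skew shape. Finally, the $s_i$ define an action of the symmetric group $S_n$ on words, which permutes contents in the usual way. Let $S_J\subset S_n$ be the group of permutations of an interval $J$.

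\begin{lem}\label{L:orbit}
Two words in the same $S_J$-orbit which have the same content are equal. Consequently, two words in the same $S_{[k+1,n]}$-orbit with the same number of letters $k+1$ lie in the same $S_{[k+2,n]}$-orbit, and so have the same values of $\pi_k$, $\ve_k$ and $\vp_k$.
\end{lem}
\begin{proof}
The stabilizer of the content of $w$ is generated by transpositions. Write such a transposition as $\tau s_i\tau^{-1}$. The word $\tau^{-1}w$ has equally many letters $i$ and $i+1$, so it is fixed by $s_i$. Hence the transposition fixes $w$. This proves the first statement. For the second, use an element of $S_{[k+2,n]}$ to make the two contents equal.
\end{proof}

\subsection{Words in three letters}
Let $w$ be a word in the letters $1,2,3$ with content $\ga$. Let $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ be the shape of $P(w)$, and let $(p,p')$ be the shape occupied by its letters $1$ and $2$. Put
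\[
z=\min(\kappa_1-p,\ p'-\kappa_3),\qquad\alpha=\kappa_1-z,\qquad\beta=\kappa_3+z .
\]
The number $z$ labels the atom containing $w$ in the sense of \cite{LL}. We prove directly the properties that we need.

\begin{lem}\label{L:three}
\begin{enumerate}
\item[(a)] The operators $e_1,f_1,s_1,s_2$ preserve $\kappa$ and $z$, and hence $\alpha$ and $\beta$.
\item[(b)] $\ve_1(w)=\min(\alpha-\ga_1,\ \ga_2-\beta)$.
\item[(c)] $\pi_1(w)+\pi_1(s_2w)+\pi_2(w)=\kappa_2+2\kappa_3+z$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $w$ is a tableau, that is,
\[
w=3^{\kappa_3}\;2^{p'}3^{\kappa_2-p'}\;1^{\ga_1}2^{p-\ga_1}3^{\kappa_1-p}.
\]
Then $\pi_1(w)=p'$ and $\ve_1(w)=p-\ga_1=\ga_2-p'$. The operators $e_1,f_1,s_1$ preserve $\kappa$, $\pi_1$ and $\ga_1+\ga_2=p+p'$, so they preserve $z$. Moreover
\[
\alpha-\ga_1=\ve_1(w)+(\alpha-p),\qquad\ga_2-\beta=\ve_1(w)+(p'-\beta),
\]
and $\min(\alpha-p,\,p'-\beta)=0$ by the definition of $z$. This proves (b).

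Now consider the letters $2$ and $3$. After the first $\kappa_3$ pairs are matched there remains the word $2^u3^v2^{v'}3^{u'}$, where
\[
u=p'-\kappa_3,\qquad v=\kappa_2-p',\qquad v'=p-\ga_1,\qquad u'=\kappa_1-p .
\]
With $g=\min(v,v')$ we have $\pi_2(w)=\kappa_3+g$, $\vp_2(w)=u+v'-g$ and $\ve_2(w)=u'+v-g$. Abbreviate the last two to $\vp$ and $\ve$, and set
\[
K=u+v-g=\kappa_2-\pi_2(w),\qquad K'=u'+v'-g=\kappa_1+\kappa_3-\ga_1-\pi_2(w).
\]
Then $\vp+\ve=K+K'$, $u=\min(\vp,K)$ and $u'=\min(\ve,K')$. Hence
\[
z=\min(u,u')=\min(\vp,\ve,K,K').
\]
The reflection $s_2$ fixes $\kappa$, $K$ and $K'$, and exchanges $\vp$ and $\ve$. So it preserves $z$, which completes (a).

Finally, $\pi_1(w)=\kappa_3+\min(\vp,K)$, and the same formula for $s_2w$ reads $\pi_1(s_2w)=\kappa_3+\min(\ve,K)$. Since $\pi_2(w)=\kappa_2-K$ and
\[
\min(\vp,K)+\min(\ve,K)-K=\min(\vp+\ve-K,\ \vp,\ \ve,\ K)=z,
\]
we obtain (c).
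\end{proof}

\subsection{Charge and cocharge}
Let $w$ be a dominant word. Starting at the right end and moving left, select the first $1$, then the next $2$, and so on up to the largest letter present, returning to the right end whenever necessary. The selected $1$ has index $0$, and the index of the selected letters goes up by one at each return. Erase the selected letters and repeat. The \textit{charge} $\ch(w)$ is the sum of all the indices.

The charge of an arbitrary word is defined to be that of the dominant word in its $S_n$-orbit. The \textit{cocharge} of a word of content $\ga$ is
\[
\cc(w)=N(\ga)-\ch(w),\qquad N(\ga)=\sum_{i<j}\min(\ga_i,\ga_j).
\]
Both statistics are $S_n$-invariant, and neither changes when $n$ is increased.

\begin{thm}\label{T:Lascoux} \cite{LS:plactic} \cite{L}
Cocharge is constant on Knuth classes. If $w$ has more letters $1$ than letters $2$, then $\cc(f_1w)=\cc(w)$.
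\end{thm}

The second statement says that Lascoux's embeddings of cyclage graphs preserve the grading; see also \cite{LLT} \cite{SW}.

The next formula is the expression of charge as an energy function, due to Nakayashiki and Yamada \cite{NY}. We include a proof in our conventions.

\begin{prop}\label{P:energy}
For every word $w$,
\begin{equation}\label{E:energy}
\cc(w)=\sum_{1\le i<j\le n}\pi_i(s_{i+1}s_{i+2}\dotsm s_{j-1}w).
\end{equation}
In particular, if $w$ is dominant then
\[
\ch(w)=\sum_{1\le i<j\le n}\ve_i(s_{i+1}s_{i+2}\dotsm s_{j-1}w).
\]
\end{prop}
\begin{proof}
Let $C(w)$ be the right side of \eqref{E:energy} and write $C=\sum_iC_i$, where $C_i$ collects the terms with a given $i$ and $C_n=0$. By Lemma~\ref{L:orbit}, $C_i$ is invariant under $S_{[i+1,n]}$. It depends only on $w|_{[i,n]}$.

For $j\ge i+2$ put $w_j=s_{i+2}\dotsm s_{j-1}w$. Then $\pi_i(w_j)=\pi_i(w)$, and so
\[
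C_i(w)+C_{i+1}(w)=\sum_{j=i+2}^n\bigl(\pi_i(w_j)+\pi_i(s_{i+1}w_j)+\pi_{i+1}(w_j)\bigr)-(n-i-2)\,\pi_i(w).
\]
The operators $f_i$ and $s_i$ commute with $w\mapsto w_j$. By parts (a) and (c) of Lemma~\ref{L:three}, applied to the letters $i,i+1,i+2$, they preserve $C_i+C_{i+1}$. They preserve $C_l$ for $l\ge i+2$ as well, and $s_i$ preserves $C_l$ for $l<i$. Hence $C$ is invariant under $S_n$ and under $f_1$.

Increasing $n$ only adds zero terms to $C$, so we may assume that $n$ is at least the length $L$ of $w$. If some letter is repeated then some other letter is absent. Permute these two to $1$ and $2$ and apply $f_1$. By Theorem~\ref{T:Lascoux} this changes neither $C$ nor $\cc$. Repeating, we may assume that $w$ has content $(1^L,0^{n-L})$. Then $s_1,\dotsc,s_{L-1}$ fix $w$, and $C(w)$ is the sum of $L-i$ over those $i<L$ for which $i+1$ stands to the left of $i$. This is $\cc(w)$, and \eqref{E:energy} follows.

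If $w$ is dominant with content $\ga$, then $\min(\ga_i,\ga_j)=\ga_j$ for $i<j$, and the word $s_{i+1}\dotsm s_{j-1}w$ has $\ga_j$ letters $i+1$. This gives the second formula.
\end{proof}

\end{document}
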